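# Defining relations and simple modules for the algebra of symplectic Fourier transforms on G/U

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give defining relations for the algebra generated by the Kazhdan–Laumon Fourier transforms in every simply laced type. For $\mathrm{SL}_n$, Polishchuk's cubic relation, one relation on three strands and one relation on four strands suffice. In all types we classify the simple modules and determine the dimension. We also show that Morton-Ferguson's identification of this algebra with Marin's braid subalgebra fails for most types other than $A$, and we determine exactly when it holds.

## 1. Introduction

Let $G$ be a split, almost simple, simply connected group over $\mathbb F_q$, of odd characteristic $p$, with Weyl group $(W,S)$. Let $\Phi$ be the system of **coroots** of $G$. We call its elements roots and write $\alpha_s$ for the simple ones. Let $\mathbf B$ be the braid group, with generators $g_s$. Put $K=\mathbb C(v)$ and $u=v^2$, where $u$ acts on Grothendieck groups of mixed sheaves by the Tate twist $(1)$.

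As in [MF], $\mathrm{KL}(v)$ is the $K$-algebra generated under convolution by the classes $\mathsf a_s$ of the Kazhdan–Laumon sheaves [KL]. Equivalently, it is generated by the symplectic Fourier transforms on $K_0(G/U)\otimes K$. Adjoining the classes of the constant sheaves $E(s)$ on the simple coroot subtori gives $\widetilde{\mathrm{KL}}(v)$. We regard $\mathrm{KL}(v)$ as a quotient of $K\mathbf B$ via $g_s\mapsto-\mathsf a_s$.

### Previous results

- Polishchuk [P] proved that $(g_s^2-1)(g_s-u)=0$ in $\mathrm{KL}(v)$ and asked what the other relations are.
- Marin [Ma1] generalized the Aicardi–Juyumaya algebra of braids and ties to an algebra $\mathcal E(v)$ built from the closed subsystems of $\Phi$. For the image $\mathcal C(v)$ of $K\mathbf B$ in it, he gave a presentation in type $A_2$.
- The structure of the larger algebra $\mathcal E(v)$ is known [Ma2, GHM].
- Morton-Ferguson [MF, Theorem 1.1] states that $\widetilde{\mathrm{KL}}(v)\cong\mathcal E(v)$ and $\mathrm{KL}(v)\cong\mathcal C(v)$. He also computes $\dim\mathcal C(v)$ in type $A$.

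To my knowledge, defining relations for $\mathcal C(v)$ or $\mathrm{KL}(v)$ were not known beyond $A_2$, and their dimensions were not known outside type $A$.

### New results

A *subsystem* is a subset $R\subset\Phi$ stable under its own reflections. Write $W_R$ for its reflection group and $N_R$ for its stabilizer in $W$. Call $R$ *admissible* if $R=\Phi\cap\ker\theta$ for a character $\theta:\mathbb Z\Phi\to\mathbb C^\times$ of finite order prime to $p$.

A *braided reflection with root $\beta$* is a conjugate of some $g_s$ that maps to $s_\beta\in W$. Choose one, $g_\beta$, for each positive root, with $g_{\alpha_s}=g_s$. Put
$$P_\beta=\frac{g_\beta^2-1}{u^2-1},\qquad Q_\beta=\frac{(g_\beta+1)(g_\beta-u)}{2(1-u)},$$
and abbreviate $P_s=P_{\alpha_s}$, $Q_s=Q_{\alpha_s}$. Modulo the cubic relation, these are the projectors for the eigenvalues $u$ and $1$.

When $\Phi$ is simply laced we normalize $(\beta,\beta)=2$. For a subsystem $R$, choose a positive root $\beta_i$ in each irreducible component $R_i$, and put
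$$z_R=\prod_i\Big(P_{\beta_i}\prod_{\gamma\in R}(P_{\beta_i}-2P_{\beta_i}Q_\gamma P_{\beta_i})\prod_{\gamma\notin R}2P_{\beta_i}Q_\gamma P_{\beta_i}\Big)\in K\mathbf B .$$
In the $i$-th factor, $\gamma$ runs over the positive roots with $(\gamma,\beta_i)=\pm1$. The products may be taken in any order.

**Theorem A.** *Let $\Phi$ be simply laced. Then $\mathcal C(v)$ is the quotient of $K\mathbf B$ by the following relations:*

- **(R1)** $(g_s^2-1)(g_s-u)=0$ *for $s\in S$;*
- **(R2)** $Q_sP_tP_s=0$ *for adjacent $s,t$;*
- **(R3)** $P_rQ_sP_r$ *commutes with $P_t$, for each path $r-s-t$ in the Dynkin diagram.*

*The algebra $\mathrm{KL}(v)$ is defined by (R1)–(R3) together with $z_R=0$, for one $R$ in each $W$-orbit of inadmissible subsystems. There are no such orbits in types $A_n$, $D_4$, $D_5$, nor in type $E_6$ if $p\ne3$.*

This answers Polishchuk's question in all simply laced types. I do not obtain such a presentation in the other types. The next theorem determines the algebra in every type.

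For a subsystem $\Psi$ and $\chi\in\operatorname{Irr}W_\Psi$, define the subsystem
$$\operatorname{supp}\chi=\{\beta\in\Psi: s_\beta\text{ does not act on }\chi\text{ as }-\mathrm{id}\}.$$
It is stable under $W_\Psi$. Call a pair $(R,\tau)$, with $\tau\in\operatorname{Irr}N_R$, *realizable* if there are an admissible $\Psi$ and $\chi\in\operatorname{Irr}W_\Psi$ such that $\operatorname{supp}\chi=R$ and $\chi$ occurs in $\tau|_{W_\Psi}$.

**Theorem B.** *In every type,*
$$\mathrm{KL}(v)\cong\prod_{(R,\tau)}\operatorname{Mat}_{[W:N_R]\dim\tau}(K),$$
*where the product runs over $W$-orbits of realizable pairs. The same holds for $\mathcal C(v)$ with "closed" in place of "admissible". If $\Phi$ is simply laced, then*
$$\dim\mathrm{KL}(v)=|W|\sum_{R\text{ admissible}}\ \prod_i\Big(1-\frac1{|W_{R_i}|}\Big).$$

Section 4 gives explicit generating functions for the dimensions in types $B$, $C$ and $D$.

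**Theorem C.** *There are canonical surjections $\mathcal E(v)\to\widetilde{\mathrm{KL}}(v)$ and $\mathcal C(v)\to\mathrm{KL}(v)$. They are isomorphisms if $G$ has type $A_n$, $C_2$, $C_3$, $D_4$ or $D_5$, and if $G$ has type $G_2$ or $E_6$ with $p\neq3$. In all other cases both have nonzero kernel.*

For example, for $\mathrm{Spin}_7$ we have $\dim\mathrm{KL}(v)=745$ and $\dim\mathcal C(v)=746$. The proof in [MF] uses the assertion of [Ma1, §2.1] that the idempotents attached to closed subsystems are linearly independent in a suitable Yokonuma–Hecke algebra. This is the step that fails. Proposition 3 is the corrected statement.

## 2. Marin's algebra

Write $b\mapsto\bar b$ for $\mathbf B\to W$, and $\mathbf B^\circ$ for its kernel. Let $g_w$ be the reduced lift of $w$. We often use the fact that
$$w\alpha_t=\alpha_s\quad\Longrightarrow\quad g_wg_tg_w^{-1}=g_s .$$
It implies that braided reflections with the same root are conjugate under $\mathbf B^\circ$.

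Let $\mathcal E$ be the $K$-algebra generated by elements $g_s$ satisfying the braid relations and by commuting idempotents $e_\beta=e_{-\beta}$, subject to
$$e_\beta e_\gamma=e_\beta e_{s_\beta\gamma},\qquad g_se_\beta=e_{s\beta}g_s,\qquad g_s^2=1+(u-1)e_s(1+g_s).$$
Here $e_s=e_{\alpha_s}$. For a subsystem $R$ put
$$1_R=\prod_{\beta\in R}e_\beta\prod_{\beta\notin R}(1-e_\beta).$$
These are orthogonal idempotents with sum $1$. By Marin's basis theorem [Ma1] and Möbius inversion, the elements $g_w1_R$ form a basis of $\mathcal E$. They also form a basis of the algebra $\mathcal E_\Lambda$ defined in the same way over $\Lambda=\mathbb Z[v^{\pm1}]$. In $\mathcal E$, relation (R1) holds and
$$P_\beta=\frac{e_\beta(1+g_\beta)}{1+u},\qquad Q_\beta=\frac{(1-e_\beta)(1+g_\beta)}2.\tag{1}$$

For a $W$-stable set $\mathcal S$ of subsystems, let $\mathcal E_{\mathcal S}$ be the quotient of $\mathcal E$ by all $1_R$ with $R\notin\mathcal S$. Let $\mathcal C\subset\mathcal E$ and $\mathcal C_{\mathcal S}\subset\mathcal E_{\mathcal S}$ be the images of $K\mathbf B$. Taking $\mathcal S$ to be the closed subsystems gives $\mathcal E(v)$ and $\mathcal C(v)$. In simply laced types all subsystems are closed.

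The next lemma is essentially contained in [Ma2, GHM]. We include a proof of the form we need. Write $N_R=W_R\rtimes\Gamma_R$, where $\Gamma_R$ stabilizes $R^+$. Let $H_R$ be the span of the $g_x1_R$ with $x\in W_R$.

**Lemma 1.**

(a) *$H_R$ is the Hecke algebra of $W_R$, with generators $T_\gamma=g_{s_\gamma}1_R$ for $\gamma$ simple in $R$. Moreover $1_R\mathcal E1_R=H_R\rtimes\Gamma_R$.*

(b) *Let $\sigma$ be a braided reflection with root $\beta$. If $\beta\notin R$, then $\sigma^21_R=1_R$. If $\beta\in R$, then $\sigma1_R=h^{-1}T_\gamma h$, where $\gamma\in W_R\beta$ and $h$ is a product of Hecke generators and their inverses.*

(c) *$K\mathbf B^\circ\cdot1_R=H_R$.*

*Proof.* Call $w$ *$R$-minimal* if $wR^+\subset\Phi^+$. For such $w$ and all $x\in W$,
$$g_w1_Rg_x=1_{wR}\,g_{wx}.\tag{2}$$
Indeed, if $\ell(ws)<\ell(w)$ then $\alpha_s\notin R$. Hence $g_s1_R=g_s^{-1}1_R$, so $g_s1_Rg_x=1_{sR}g_{sx}$. Since $ws$ is $sR$-minimal, (2) follows by induction.

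Given a simple root $\gamma$ of $R$, choose an $R$-minimal $w$ such that $w\gamma=\alpha_s$ is simple. This amounts to choosing a chamber with wall $\gamma$ inside the dominant chamber of $R$. Put $T=g_{w^{-1}}g_sg_w1_R$. Applying (2) to $w$ and to $w^{-1}$ gives, for $x\in N_R$,
$$Tg_x=\begin{cases}g_{s_\gamma x}1_R&\text{if }x^{-1}\gamma>0,\\ \big(ug_{s_\gamma x}+(u-1)g_x\big)1_R&\text{if }x^{-1}\gamma<0.\end{cases}$$
Thus $T=T_\gamma$. Together with (2) for $w\in\Gamma_R$, this proves (a).

For any $R$-minimal $w$ and any $s$, one of two things happens:

- $w^{-1}\alpha_s\notin R$. Then $sw$ is $R$-minimal and $g_s^{\pm1}g_w1_R=g_{sw}1_R$.
- $\gamma=w^{-1}\alpha_s$ is simple in $R$. Then $g_s^{\pm1}g_w1_R=g_wT_\gamma^{\pm1}$.

So every $b\in\mathbf B$ satisfies $b1_R=g_wh$, where $w\in\bar bW_R$ is $R$-minimal and $h$ is as in (b). Writing $\sigma=b^{-1}g_sb$ gives (b). Taking $b$ pure gives one inclusion in (c). The other holds because $T_\gamma=(T_\gamma^2-u)/(u-1)$ and $T_\gamma^2=g_w^{-1}g_s^2g_w1_R$. ∎

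Lusztig's isomorphism $H_R\cong KW_R$ [Lu] is built from the Kazhdan–Lusztig basis, so it commutes with diagram automorphisms. Hence $1_R\mathcal E1_R\cong KN_R$, and $\mathcal E$ is split semisimple.

Let $\mathcal O=\mathbb C[v]_{(v-1)}$. At $v=1$, the form $\mathcal E_{\mathcal O}$ becomes the crossed product of $W$ with the algebra of functions on the set of subsystems. Its simple modules are the $\operatorname{Ind}_{N_R}^W\tau$, where $w\otimes\tau$ has *degree* $wR$, meaning that it is the image of $1_{wR}$. By Tits' deformation theorem [GP, 7.4.6], reduction at $v=1$ is a bijection on simple modules. We write $M(R,\tau)$ for the corresponding simple $\mathcal E$-module. The same theorem applies to $H_R$. Its primitive central idempotents $\varepsilon_{R,\chi}$ are defined over $\mathcal O$ and reduce to those of $\mathbb CW_R$.

The following lemma recovers the idempotents $e_\beta$ from braids. It is used for both Theorems A and B.

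**Lemma 2.** *Let $\mathcal A$ be a quotient of $K\mathbf B$ satisfying (R1), and let $\mathcal A^\circ$ be the image of $K\mathbf B^\circ$. Put $J_{\pm\beta}=\mathcal A^\circ P_\beta\mathcal A^\circ$. Suppose that each $J_{\alpha_s}$ has an identity element and satisfies $Q_sJ_{\alpha_s}=0$. Then every $J_\beta$ has an identity $e'_\beta$, and $g_s\mapsto g_s$, $e_\beta\mapsto e'_\beta$ defines a homomorphism $\mathcal E\to\mathcal A$.*

*Proof.* The ideal $J_\beta$ does not depend on the choice of $g_\beta$, so $bJ_\beta b^{-1}=J_{\bar b\beta}$. Thus all $e'_\beta$ exist, they are central idempotents of $\mathcal A^\circ$, and $g_se'_\beta=e'_{s\beta}g_s$.

By hypothesis $e'_s(g_s-u)(g_s+1)=0$. Hence
$$g_s^2-1=e'_s(g_s^2-1)=(u-1)e'_s(1+g_s).$$
In particular $e'_sg_s$ lies in $\mathcal A^\circ$, so it commutes with $e'_\gamma$. This gives $e'_se'_\gamma=e'_se'_{s\gamma}$. Conjugation gives the same relation with any root in place of $\alpha_s$. ∎

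## 3. Proof of Theorem B

Let $\mathrm{adm}$ denote the set of admissible subsystems.

**Proposition 3.** *The assignment $g_s\mapsto-\mathsf a_s$, $e_s\mapsto[E(s)]/(u^{-1}-1)$ gives isomorphisms $\mathcal E_{\rm adm}\cong\widetilde{\mathrm{KL}}(v)$ and $\mathcal C_{\rm adm}\cong\mathrm{KL}(v)$.*

*Proof.* We follow the trace method of [MF]. Let $Y_k$ be the Yokonuma–Hecke algebra of $G(\mathbb F_{q^k})$. Characters $\theta$ of the torus $\mathbb Z\Phi\otimes\mathbb F_{q^k}^\times$ can be identified with characters of $\mathbb Z\Phi$ of order dividing $q^k-1$. Let $1_\theta\in Y_k$ be their idempotents, and put $E_s=(q^k-1)\sum_{\theta(\alpha_s)=1}1_\theta$. We use three known facts.

1. Juyumaya's elements $L_s\in Y_k$ satisfy the braid relations, $L_s1_\theta=1_{s\theta}L_s$, and $L_s^2=1-q^{-k}(E_s-L_sE_s)$. The $L_w1_\theta$ form a basis of $Y_k$ [JK].
2. The Frobenius trace over $\mathbb F_{q^k}$ sends $v,\mathsf a_s,[E(s)]$ to $q^{-k/2},L_s,E_s$ [MF, Proposition 3.6].
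3. These traces are jointly injective on the integral Grothendieck group [La, 1.1.2].

By the first fact there is a homomorphism $\iota_k:\mathcal E_\Lambda\to Y_k$ with
$$v\mapsto q^{-k/2},\qquad g_s\mapsto-L_s,\qquad 1_R\mapsto\sum_{\Phi\cap\ker\theta=R}1_\theta .$$
It kills $1_R$ for every inadmissible $R$. For all sufficiently divisible $k$, the elements $\iota_k(g_w1_R)$ with $R$ admissible are linearly independent. A nonzero Laurent polynomial has finitely many zeros, so the $\iota_k$ are jointly injective on the $\Lambda$-form of $\mathcal E_{\rm adm}$.

By the other two facts, a noncommutative polynomial over $\Lambda$ therefore vanishes on the elements $\mathsf a_s,[E(s)]$ exactly when it vanishes on the elements $-g_s,(u^{-1}-1)e_s$ of $\mathcal E_{\rm adm}$. Since $K$ is flat over $\Lambda$, the proposition follows. ∎

*Proof of Theorem B.* By Lemma 1(c), the image $\mathcal C^\circ$ of $K\mathbf B^\circ$ is a subalgebra of $\prod_\Psi H_\Psi$ that surjects onto each factor. So it is semisimple, and its ideals have identities. Also $J_{\alpha_s}\subset e_s\mathcal E$ and $Q_se_s=0$. Lemma 2 now gives a homomorphism $\pi:\mathcal E\to\mathcal C$ which is the identity on $\mathcal C$. In particular, $\mathcal C$ is a *quotient* of $\mathcal E$.

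By Lemma 1(b), $J_\beta1_\Psi$ is zero if $\beta\notin\Psi$. Otherwise it is the ideal of $H_\Psi$ generated by $T_\gamma+1$, for a simple root $\gamma\in W_\Psi\beta$ of $\Psi$. Multiplicities of eigenvalues of $T_\gamma$ are preserved at $v=1$. Hence
$$\pi(e_\beta)=\sum_\Psi\ \sum_{\chi:\ \beta\in\operatorname{supp}\chi}\varepsilon_{\Psi,\chi}.\tag{3}$$
Thus $\pi$ preserves $\mathcal E_{\mathcal O}$.

For any $\mathcal S$, the simple modules of $\mathcal C_{\mathcal S}$, viewed as a quotient of $\mathcal E$ through $\pi$, are the constituents of the modules $\pi^*(\mathcal E1_\Psi)$ with $\Psi\in\mathcal S$. We compute them at $v=1$.

There, $\mathcal E1_\Psi$ is a sum of copies of the modules $\operatorname{Ind}_{W_\Psi}^W\chi$, for all $\chi\in\operatorname{Irr}W_\Psi$, with $w\otimes\chi$ in degree $w\Psi$. By (3), pullback by $\pi$ keeps the $W$-action and moves $w\otimes\chi$ to degree $wR$, where $R=\operatorname{supp}\chi$. The part of degree $R$ is then $\operatorname{Ind}_{W_\Psi}^{N_R}\chi$. By Frobenius reciprocity, the constituents are the $M(R,\tau)$ such that $\chi$ occurs in $\tau|_{W_\Psi}$. With Proposition 3, this proves both product decompositions.

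It follows that
$$\dim\mathrm{KL}(v)=|W|\sum_R\mu_R,\qquad \mu_R=\frac1{|N_R|}\sum_{\tau:\ (R,\tau)\text{ realizable}}(\dim\tau)^2.\tag{4}$$
So $\mu_R$ is the Plancherel mass of a subset of $\operatorname{Irr}N_R$. Two remarks help to evaluate it.

(i) Let $N'$ be a normal subgroup of a finite group $N$. An $N$-stable subset of $\operatorname{Irr}N'$ has the same Plancherel mass as the set of characters of $N$ lying over it, since the two sets have the same central idempotent.

(ii) Let $L$ be a direct summand of $\mathbb Z\Phi$, and let $\theta_0$ be a character of $L$ of finite order prime to $p$. Then $\Phi\cap\ker\theta_0$ is admissible. To see this, extend $\theta_0$ trivially on a complement. Then multiply by a character of $\mathbb Z\Phi/L$ of large prime order that is nontrivial on every root outside $L$. In particular, any union of components of an admissible subsystem is admissible.

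If $\Phi$ is simply laced, $\operatorname{supp}\chi$ is the union of the components of $\Psi$ on which $\chi$ is not the sign character. By (ii), $(R,\tau)$ is realizable exactly when $R$ is admissible and the constituents of $\tau|_{W_R}$ have support $R$. By (i), $\mu_R=\prod_i(1-|W_{R_i}|^{-1})$ for admissible $R$. ∎

## 4. Proof of Theorem C, and dimensions

*Proof of Theorem C.* Admissible subsystems are closed, so Proposition 3 gives the two surjections. They are isomorphisms if every closed subsystem is admissible.

Suppose that $R$ is closed and inadmissible. Then $1_R$ lies in the kernel of the first map. Moreover, $M(R,\mathrm{triv})$ is one of the simple modules of $\mathcal C(v)$. The pair $(R,\mathrm{triv})$ is not realizable, because the trivial character of $W_\Psi$ has support $\Psi$. So the second map also has a kernel. It remains to decide when such an $R$ exists.

*Type $A$.* Every subsystem is parabolic, hence admissible by (ii).

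*Other classical types.* A subsystem partitions the coordinates into blocks. On a block of size $m$ it has type $A_{m-1}$ (in $2^{m-1}$ possible ways), $D_m$ with $m\ge2$, or $B_m$ or $C_m$ with $m\geq1$. Extend $\theta$ to $\mathbb Z^n$. The blocks not of type $A$ come from the coordinates on which $\theta$ is $1$ or $-1$. Since $p$ is odd, the possibilities for those blocks are as follows.

| $G$ | $\Phi$ | admissible | closed |
|---|---|---|---|
| $B_n$ | $C_n$ | at most two $C$, no $D$ | any number of $C$, no $D$ |
| $C_n$ | $B_n$ | at most one $B$, at most one $D$ | at most one $B$, any number of $D$ |
| $D_n$ | $D_n$ | at most two $D$ | any number of $D$ |

The last two columns differ exactly when $n\ge3$, $n\ge4$ and $n\ge6$, respectively.

*Types $G_2$ and $E_6$.* By the Borel–de Siebenthal classification [BdS], the closed nonparabolic subsystems are:

- in $G_2$: $A_1+\tilde A_1$ and $A_2$;
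- in $E_6$: $4A_1$, $A_3+2A_1$, $A_5+A_1$ and $3A_2$.

The index of $\mathbb ZR$ in $\mathbb Z\Phi\cap\mathbb QR$ is $3$ for $A_2$ and $3A_2$, and $2$ for the others. By (ii), all are admissible if $p\ne3$. If $p=3$, the two subsystems of index $3$ are not.

*Types $F_4$, $E_7$, $E_8$.* Moving a logarithm of $\theta$ into the fundamental alcove shows that an admissible subsystem has a base conjugate to a proper subset of the extended Dynkin diagram. This excludes the closed subsystems $D_4\subset F_4$, $7A_1\subset E_7$ and $8A_1\subset E_8$. ∎

For a sequence $f_m$ write $f=\sum f_mx^m/m!$, with unspecified terms equal to zero. Define
$$l_m=\frac1{2^mm!},\qquad k_m=\frac{l_m}{m+1}\binom{2m}m\qquad(m\ge0),$$
$$a_1=1,\qquad a_m=2^{m-1}\Big(1-\frac1{m!}\Big),\qquad c_m=2^{-m}-l_m,\qquad h_m=1-2l_m\qquad(m\ge2),$$
and $d_2=1/4$, $d_m=1-2l_m$ for $m\ge3$.

**Corollary 4.** *The number $\dim\mathrm{KL}(v)/|W|$ is the coefficient of $x^n/n!$ in*
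$$\begin{array}{ll}
e^a\,(k+hl+h^2/2)&\text{for }G\text{ of type }B_n,\\[2pt]
e^a\big((1+e^x-e^{x/2})(1+d)+cd-c^2/2\big)&\text{for }G\text{ of type }C_n,\\[2pt]
e^a\,(1+d+d^2/2)&\text{for }G\text{ of type }D_n.
\end{array}$$

*Proof.* Type $D$ follows from Theorem B and the table.

In the other two types we use (4). By (ii), in the definition of realizability we may assume that every component of $\Psi$ meets $R$. Then $R$ and $\Psi$ have the same blocks of type $A$. By (i), these contribute the factor $e^a$.

For $m\geq2$, the characters of $W(B_m)$ with nonempty proper support are of two kinds:

- The characters other than sign on which all coordinate reflections act by $-1$. They have support $D_m$ and total mass $c_m$.
- One linear character $\lambda_m$, with support $B_1^m$ and mass $l_m$.

The characters with full support therefore have mass $1-2^{-m}-l_m$. The same holds for $C_m$. Let $\lambda_1$ be the trivial character. We now sum over the possible remaining blocks of $R$, using (i).

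Let $\Phi=C_n$. Two blocks of size at least $2$ contribute $h^2/2$. One such block together with $C_1^m$, $m\geq0$, contributes $hl$. If there is only $C_1^m$, the representation of $W(C_m)$ must contain some $\lambda_i\boxtimes\lambda_{m-i}$. By Young's rule, this means that it comes from a partition of $m$ with at most two columns. The squares of the dimensions of these representations sum to the Catalan number, which gives $k$.

Let $\Phi=B_n$. The alternatives $B_m$ and $B_1^m$ have combined mass $1-2^{-m}$. So the cases with at most one $D$ block contribute $(1+e^x-e^{x/2})(1+d)$. For two blocks $D_i,D_j$, one of them must come from the $B$ block of $\Psi$. Inclusion–exclusion in $\operatorname{Irr}(W(B_i)\times W(B_j))$ gives mass $c_id_j+d_ic_j-c_ic_j$. These cases contribute $cd-c^2/2$. ∎

For $G$ of type $B_2,B_3,C_3,D_4$, the dimensions are $32,\ 745,\ 746,\ 7491$. In type $B_3$, the only additional simple module of $\mathcal C(v)$ is the one-dimensional module $M(C_1^3,\mathrm{triv})$.

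## 5. Proof of Theorem A

From now on $\Phi$ is simply laced, so $\mathcal C(v)=\mathcal C$. Let $\mathcal A$ be the quotient of $K\mathbf B$ by (R1)–(R3). We show that these relations hold in $\mathcal C$, and then that $\mathcal A$ satisfies the hypotheses of Lemma 2.

### 5.1. The relations, and rank two

Let $(\beta,\gamma)=\pm1$. Any subsystem containing $\beta$ and $s_\gamma\beta$ contains $\gamma$, so $(1-e_\gamma)e_\beta g_\gamma e_\beta=0$ in $\mathcal E$. By (1),
$$2P_\beta Q_\gamma P_\beta=P_\beta(1-e_\gamma).\tag{5}$$
Each $P_\beta$ is a polynomial in a pure braid, so it commutes with all $e_\gamma$. Hence (R3) holds in $\mathcal E$. So does (R2), since $Q_sP_tP_s=Q_se_sP_tP_s=0$. We obtain a surjection $\mathcal A\to\mathcal C$.

For adjacent $s,t$, put $x_{st}=P_s-2P_sQ_tP_s\in\mathcal A$.

**Lemma 5.** *In type $A_2$ we have $\mathcal A=\mathcal C$. In general, the following hold for adjacent $s,t$.*

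(a) *$x_{st}$ is an idempotent of $P_s\mathcal AP_s$, with $Q_tx_{st}=0$ and $P_t(P_s-x_{st})=0$.*

(b) *$(g_sg_t)x_{st}(g_sg_t)^{-1}=x_{ts}$.*

(c) *$x_{st}=P_s\,f(g_tg_s^2g_t)$ for a polynomial $f$.*

(d) *If a vector $m$ in an $\mathcal A$-module satisfies $Q_sm=m$ and $Q_tm=0$, then $m=0$.*

*Proof.* The first assertion is a form of Marin's result in [Ma1]; here is a proof. By Theorem B, in type $A_2$ the algebra $\mathcal C$ has dimension $20$. Its simple modules are:

- the three simple modules of $W=S_3$;
- the Hecke algebra module $g_s=g_t=u$, and the two-dimensional Hecke algebra module;
- a module with basis $m_\beta$, $\beta\in\Phi^+$, in which each $g_r$ multiplies $m_{\alpha_r}$ by $u$ and swaps the other two basis vectors.

The quotient of $K\mathbf B$ by (R1) alone has dimension $24$ [Ma3, Proposition 2.1]. It has the further absolutely simple module
$$g_s=\begin{pmatrix}u&1\\0&1\end{pmatrix},\qquad g_t=\begin{pmatrix}1&0\\-u&u\end{pmatrix},$$
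so it equals $\mathcal C\times\operatorname{Mat}_2(K)$. In this last module $Q_sP_tP_s\ne0$, because $g_t^2$ does not preserve the first coordinate line. Thus (R2) removes exactly the last factor.

It now suffices to check (a)–(d) in $\mathcal C$ in type $A_2$. There $x_{st}=P_se_t=P_se_se_t$, and $e_se_t$ is central. This gives (a) and (b).

On the image of $P_s$, the element $g_tg_s^2g_t=(g_sg_t)^3g_s^{-2}$ acts by $u^4$ and $u$ in the two Hecke modules, and by $1$ in the three-dimensional module. So (c) holds with $f(u^4)=f(u)=1$ and $f(1)=0$. Statement (d) is immediate in each listed module. ∎

### 5.2. Extending the idempotents $x_{st}$

This is the only step in which (R3) is needed.

**Proposition 6.** *There are idempotents $x_s(\gamma)\in P_s\mathcal AP_s$, defined for $(\gamma,\alpha_s)=\pm1$, with the following properties.*

(a) *$x_s(\gamma)$ depends only on $s$ and the plane spanned by $\alpha_s,\gamma$. Also $x_s(\alpha_t)=x_{st}$.*

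(b) *If $w\alpha_s=\alpha_{s'}$, then $g_wx_s(\gamma)g_w^{-1}=x_{s'}(w\gamma)$.*

(c) *For fixed $s$, the $x_s(\gamma)$ commute.*

Fix a root $\alpha$. Let $\mathscr H$ be the simplicial arrangement cut out on its reflecting hyperplane $\mathfrak h_\alpha$ by the other reflecting hyperplanes.

The chambers of $\mathscr H$ correspond to the elements $w\in W$ for which $w\alpha$ is simple: take the face in $\mathfrak h_\alpha$ of $w^{-1}$ times the fundamental chamber. If $w\alpha=\alpha_s$, we say that the chamber has *type* $s$. Its walls are indexed by the $t\ne s$. Its neighbour across the wall $t$ is $\nu w$, where:

- $\nu=t$ if $s,t$ commute, and the neighbour has type $s$;
- $\nu=st$ if $s,t$ are adjacent, and the neighbour has type $t$.

*Transport* along this edge is conjugation by $g_\nu$ on $\mathcal A$. The reduced word $\nu$ crosses exactly the reflecting hyperplanes other than $\mathfrak h_\alpha$ that contain the wall. So a minimal gallery from $w$ to $w'$ gives a reduced word, and transport along it is conjugation by $g_{w'w^{-1}}$. In particular, minimal galleries with the same endpoints have the same transport.

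A family of elements of $\mathcal A$ indexed by chambers is *flat* along an edge if transport matches its two values, in both directions. The next lemma is a combinatorial form of the Zariski–Lefschetz theorem.

**Lemma 7.** *A flat family on a minimal gallery from a chamber $F$ to $-F$ extends to a flat family on all chambers.*

*Proof.* First consider the polygon of chambers $F_i$, $i\in\mathbb Z/2k$, around a face of codimension two. Suppose that $x_0,\dots,x_k$ is flat on $F_0,\dots,F_k$. Let $x_{-1}$ be the transport of $x_0$ to $F_{-1}$.

Both halves of the polygon are minimal. So transporting $x_{-1}$ through $F_{-2},F_{-3},\dots$ gives $x_k$ at $F_{-k}=F_k$, and then $x_{k-1}$ at $F_{k-1}$. This route from $F_{-1}$ to $F_{k-1}$ is minimal, so the route through $F_0$ gives the same result. Therefore $x_{-1}$ transports back to $x_0$, and the family is flat on $F_{-1},\dots,F_{k-1}$. Repeating this, we obtain a flat family on the other half of the polygon, with the same end values.

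In general, define the family by transport from $F$ along minimal galleries. Any two minimal galleries with the same endpoints are related by successively replacing one half of a polygon by the other [De, 1.12]. So the family is flat on every minimal gallery from $F$ to $-F$. Every edge lies on such a gallery. ∎

*Proof of Proposition 6.* Let $(\gamma,\alpha)=\pm1$ and $X=\mathfrak h_\alpha\cap\mathfrak h_\gamma$. If a chamber of type $s$ has $X$ as its wall $t$, then $s,t$ are adjacent. Prescribe the value $x_{st}$ on that chamber. We claim that the prescribed values extend to a flat family on all chambers.

*Step 1: polygons.* Consider the polygon around a codimension-two face contained in $X$. It corresponds to a subdiagram of type $A_2+A_1$ or $A_3$.

In the first case it is a square. The prescribed values are flat by Lemma 5(b), and because the third generator commutes with $g_s$ and $g_t$.

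In the second case, number the subdiagram $1-2-3$. The polygon is a hexagon $F_0,\dots,F_5$, with types $1,2,3,3,2,1$. The transports $F_i\to F_{i+1}$ are given by
$$g_1g_2,\quad g_2g_3,\quad g_1,\quad g_3g_2,\quad g_2g_1,\quad g_3 .$$
Reversing the numbering if necessary, we may assume that $F_0F_1$ and $F_3F_4$ cross $X$. Assign the values
$$x_{12},\quad x_{21},\quad g_1x_{32}g_1^{-1},\quad x_{32},\quad x_{23},\quad g_3x_{12}g_3^{-1}.$$

The edges $F_0F_1$ and $F_3F_4$ are flat by Lemma 5(b). The edges $F_2F_3$ and $F_5F_0$ are flat because (R3) gives $[x_{32},g_1^2]=[x_{12},g_3^2]=0$.

Let $\Delta$ be the half twist on four strands. Along either half of the hexagon, transport from $F_0$ to $F_3$ is given by $\Delta g_1^{-1}$, and transport back by $\Delta g_3^{-1}$. These interchange $x_{12}$ and $x_{32}$. So the remaining edge in each half is flat as well.

*Step 2: a gallery along $X$.* Take a minimal gallery $Z_0,\dots,Z_m=-Z_0$ in the arrangement induced on $X$. Let $F^{(i)}$ be the chamber of $\mathscr H$ adjacent to $Z_i$ on a fixed side of $X$. Join $F^{(i)}$ to $F^{(i+1)}$ on that side, within the polygon around the common face of $Z_i$ and $Z_{i+1}$. Finally cross $X$ from $F^{(m)}$ to $-F^{(0)}$.

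This gallery crosses each hyperplane of $\mathscr H$ once, so it is minimal. Step 1 and Lemma 5(b) give a flat family on it, and Lemma 7 extends that family to all chambers. The extension has all the prescribed values, by Step 1, because any two chambers of the arrangement on $X$ are joined by a gallery. This proves the claim. The extension is unique, since a flat family is determined by one value.

*Step 3: the idempotents.* Take $\alpha=\alpha_s$, and let $x_s(\gamma)$ be the value of this family at $w=1$. Transport carries $P_s$ to the corresponding projector of each chamber, so $x_s(\gamma)$ is an idempotent of $P_s\mathcal AP_s$. Property (a) is clear. The construction is $W$-equivariant in $(\alpha,X)$, so uniqueness gives (b).

A subsystem of type $A_2$ or $A_3$ in a simply laced system is parabolic. Hence any base of it can be carried to simple roots by $W$. To prove that $x_s(\gamma)$ commutes with $x_s(\gamma')$, we may therefore assume $\gamma=\alpha_t$. Applying (b) twice shows that $x_s(\gamma')$ commutes with $(g_tg_s)(g_sg_t)$. Now (c) follows from Lemma 5(c). ∎

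### 5.3. Joint eigenspaces

Regard $\mathcal A$ as a left module over itself. Let $\Phi_s=\{\gamma\in\Phi:(\gamma,\alpha_s)=1\}$. For $\Sigma\subset\Phi_s$, let $V(s,\Sigma)\subset P_s\mathcal A$ be the subspace on which $x_s(\gamma)$ acts by $1$ for $\gamma\in\Sigma$ and by $0$ for $\gamma\in\Phi_s\setminus\Sigma$. By Proposition 6,
$$P_s\mathcal A=\bigoplus_\Sigma V(s,\Sigma),\qquad g_wV(s,\Sigma)=V(s',w\Sigma)\quad\text{if }w\alpha_s=\alpha_{s'}.\tag{6}$$

For a subsystem $R$, let $R^\perp$ be the set of roots orthogonal to it. Call $m\in\mathcal A$ *$R$-good* if, for every $r\in S$,
$$Q_rm=0\ \text{ when }\alpha_r\in R,\qquad P_rm=0\ \text{ when }\alpha_r\notin R\cup R^\perp.$$

**Lemma 8.** *Suppose that $V=V(s,\Sigma)\neq0$, and put $\Sigma_0=\Phi\cap(\Sigma-\Sigma)$. Then*
$$R=\{\pm\alpha_s\}\cup\Sigma\cup(-\Sigma)\cup\Sigma_0$$
*is an irreducible subsystem, and every vector of $V$ is $R$-good.*

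*Proof.* Let $r\ne s$ commute with $s$, and let $\gamma\in\Sigma$ satisfy $(\gamma,\alpha_r)\ne0$. We first show that
$$r\gamma\notin\Sigma\ \Longrightarrow\ P_rV=0,\qquad\quad r\gamma\in\Sigma\ \Longrightarrow\ Q_rV=0\ \text{ and }\ r\Sigma=\Sigma.\tag{7}$$

By (6), $g_r^2$ preserves $V$. Hence $P_rV=g_rP_rV$ lies in both $V$ and $V(s,r\Sigma)$. This proves the first implication.

For the second, we may assume $(\gamma,\alpha_r)=1$. Then $(\alpha_s,-\gamma,\alpha_r)$ is a base of type $A_3$. By (6), we may assume that it consists of simple roots $(\alpha_1,\alpha_2,\alpha_3)$. The idempotent $y=x_1(\alpha_2)x_1(\alpha_2+\alpha_3)$ fixes $V$ pointwise and commutes with $g_3$. Also $Q_2y=0$ by Lemma 5(a). So for $m\in V$,
$$Q_2Q_3m=Q_2yQ_3m=0,$$
and Lemma 5(d) gives $Q_3m=0$. Consequently $g_r$ acts on $V$ as $(g_r^2-u)/(u-1)$. It therefore preserves $V$, which forces $r\Sigma=\Sigma$. This proves (7).

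Next we show that $R$ is a subsystem. By Proposition 6(a), $\Sigma$ is stable under $\gamma\mapsto\alpha_s-\gamma$. So $s$ preserves $R$.

Let $\delta=\gamma-\gamma'\in\Sigma_0$. Then $s_\delta\gamma=\gamma'$, and $(\alpha_s,-\gamma,\delta)$ is a base of type $A_3$. Moving it to simple roots and applying (7) gives $s_\delta\Sigma=\Sigma$. So $s_\delta$ preserves $R$.

Finally, let $\gamma\in\Sigma$ and $\rho\in R$ with $(\gamma,\rho)=\pm1$. If $\rho\in\Sigma_0\cup\{\pm\alpha_s\}$, then $s_\gamma\rho=\pm s_\rho\gamma\in R$. Otherwise we may assume $\rho\in\Sigma$. Then $s_\gamma\rho$ is either $\rho-\gamma\in\Sigma_0$ or $\rho+\gamma$. In the latter case it has inner product $2$ with $\alpha_s$, so it equals $\alpha_s$.

Thus $R$ is a subsystem. It is irreducible because each of its roots is nonorthogonal to $\alpha_s$ or to a root of $\Sigma$.

It remains to check goodness at each $r\in S$. For $r=s$ this is clear, and for $r$ adjacent to $s$ it is Lemma 5(a). Suppose that $r\neq s$ commutes with $s$ and $\alpha_r\notin R^\perp$. Some $\gamma\in\Sigma$ is then nonorthogonal to $\alpha_r$, and $r\gamma\in\Sigma$ holds exactly when $\alpha_r\in R$. Now apply (7). ∎

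### 5.4. Induction on height

With $R$ as in Lemma 8, rename $V(s,\Sigma)$ as $V(\alpha_s,R)$. Put $V(\alpha_s,R)=0$ for all other irreducible subsystems containing $\alpha_s$. For irreducible $R$ and nonsimple $\beta\in R^+$, define recursively
$$V(\beta,R)=\sum_{t:\ (\beta,\alpha_t)=1}g_tV(t\beta,tR).$$
Let $U_h(R)$ be the sum of the $V(\beta,R)$ with $\operatorname{ht}\beta\le h$, and let $U(R)=\bigcup_hU_h(R)$. The induction below is modelled on the height inductions used by Cohen–Wales and Digne for the Lawrence–Krammer representation.

**Proposition 9.** *Every vector of $U(R)$ is $R$-good, and $bU(R)=U(\bar bR)$ for all $b\in\mathbf B$.*

*Proof.* The definition of goodness has the following consequence.

$(*)$ If $n$ is $R$-good and $\alpha_s\notin R^\perp$, then either $g_s^2n=n$, or else $sR=R$ and $g_s^2n=(u-1)g_sn+un$.

We prove the following statements for all $R$, by induction on $h=\operatorname{ht}\beta$.

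- **(I)** The vectors of $V(\beta,R)$ are $R$-good.
- **(II)** If $(\beta,\alpha_s)=1$, then $V(\beta,R)\subset g_sV(s\beta,sR)+U_{h-1}(R)$.
- **(III)** If $(\beta,\alpha_s)\ge0$, then $g_s^{\pm1}V(\beta,R)\subset U_h(sR)$.
- **(IV)** For all $s$, we have $g_s^{\pm1}U_h(R)\subset U_{h+1}(sR)$.

Statement (IV) follows from (I) and (III) up to height $h$. Indeed, the only case not covered by (III) is $(\beta,\alpha_s)=-1$. There the definition handles $g_s$, and $(*)$ then handles $g_s^{-1}$.

For $h=1$, statement (I) is Lemma 8 and (II) is vacuous. Statement (III) follows from (6) and $g_sP_s=uP_s$.

Let $h\ge2$. It suffices to treat vectors
$$m=g_tm',\qquad m'\in V(\beta',R'),\qquad \beta'=t\beta,\quad R'=tR,\quad(\beta,\alpha_t)=1 .$$

*Proof of (I).* We check the condition at $s\in S$. If $s$ equals or commutes with $t$, it follows from the same condition for $m'$.

If $s$ is adjacent to $t$, then $(\beta',\alpha_s)=(\beta,\alpha_s)+1\ge0$. By (III) and (I) at lower heights, $n=g_s^{-1}m'$ is $stR$-good. The braid relation gives
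$$P_sm=g_tg_sP_tn,\qquad Q_sm=g_tg_sQ_tn .$$
Since $st\alpha_s=\alpha_t$, the condition for $m$ at $s$ follows from the condition for $n$ at $t$.

*Proof of (II).* The case $s=t$ is trivial. If $s\ne t$ commutes with $t$, then $m'\in g_sV(s\beta',sR')+U_{h-2}(R')$ by induction. Apply $g_t$, and use the definition of $V(s\beta,sR)$ together with (IV).

If $s$ is adjacent to $t$, then $(\beta,\alpha_s+\alpha_t)=2$. So $\beta=\alpha_s+\alpha_t$ and $\beta'=\alpha_s$. By (6), $n=g_sg_tm'$ lies in $V(\alpha_t,sR)$. By $(*)$,
$$m=g_s^{-1}n\in Kg_sn+U_1(R).$$

*Proof of (III).* Suppose that $(\beta,\alpha_s)=1$. By (II), write $m=g_sn+f$ with $n\in V(s\beta,sR)$ and $f\in U_{h-1}(R)$. Both $n$ and $g_s^2n$ lie in $U_h(sR)$, the latter by $(*)$. So do $g_s^{\pm1}f$, by (IV).

Now suppose that $(\beta,\alpha_s)=0$. If $s$ commutes with $t$, then
$$g_s^{\pm1}m=g_tg_s^{\pm1}m'\in g_tU_{h-1}(sR')\subset U_h(sR).$$
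If $s$ is adjacent to $t$, then $(\beta',\alpha_s)=1$. Write $m'=g_sn+f$ with $n\in V(s\beta',sR')$ and $f\in U_{h-2}(R')$. Two applications of (IV) give $g_s^{\pm1}g_tf\in U_h(sR)$. Moreover $(s\beta',\alpha_t)=0$, so $g_t^{\pm1}n\in U_{h-2}(tsR')$ by (III). Since $tstst=s$, two more applications of (IV) give
$$g_s^{\pm1}g_tg_sn=g_tg_sg_t^{\pm1}n\in U_h(sR).$$

This completes the induction. The proposition follows from (I) and (IV). ∎

### 5.5. The presentation of $\mathcal C(v)$

We verify the hypotheses of Lemma 2 for $J=\mathcal A^\circ P_s\mathcal A^\circ$. Each $U(R)$ is stable under $\mathcal A^\circ$. So (6) gives
$$J\subset\sum_{R\ni\alpha_s}U(R).\tag{8}$$
By goodness, $Q_sJ=0$. It remains to find an identity in $J$.

Fix an irreducible $R$ containing $\alpha_s$, and let $\hat{\mathbf B}$ be the preimage of $W_R$ in $\mathbf B$. Filling in the complex reflecting hyperplanes of the roots outside $R\cup R^\perp$ gives a surjection
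$$\hat{\mathbf B}\longrightarrow\mathbf B(W_R)\times\mathbf B^\circ(W_{R^\perp}).$$
It has the following standard properties; see [Ma2, §2.2].

- Its kernel is generated by the squares of the braided reflections whose roots lie outside $R\cup R^\perp$.
- It maps $\mathbf B^\circ$ onto the product of the two pure braid groups.
- It maps $g_s$ to a braided reflection in the first factor.

By Proposition 9, the kernel acts trivially on $U(R)$, and $(g_s-u)(g_s+1)$ acts by zero. All braided reflections of $\mathbf B(W_R)$ are conjugate. Therefore $\hat{\mathbf B}$ acts on $U(R)$ through
$$H_R\otimes K\mathbf B^\circ(W_{R^\perp}).$$

The algebra $K\mathbf B^\circ$ maps onto this tensor product, because each Hecke generator is a polynomial in its square. The ideal generated by $P_s$ maps onto $I\otimes K\mathbf B^\circ(W_{R^\perp})$ for an ideal $I$ of $H_R$. Since $H_R$ is semisimple, $I$ has an identity. So there is $\epsilon_R\in J$ with $(1-\epsilon_R)JU(R)=0$.

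Every space $JU(R)$ is stable under $\mathcal A^\circ$. Hence the product $z=\prod_R(1-\epsilon_R)\in1+J$, taken in any order, kills all these spaces. Since $P_s$ is idempotent we have $J=J^2$, and (8) gives $zJ=0$. Thus $1-z$ is a left identity of $J$.

Reversal of braid words descends to an anti-automorphism of $\mathcal A$. Indeed, it preserves (R1) and (R3). The reverse of (R2) holds in $\mathcal E$, and hence in $\mathcal A$ by the first assertion of Lemma 5. This anti-automorphism preserves $J$. So $J$ also has a right identity, and therefore an identity.

Lemma 2 now gives a homomorphism $\mathcal E\to\mathcal A$ fixing each $g_s$. Its restriction to $\mathcal C$ is inverse to the surjection $\mathcal A\to\mathcal C$. Hence $\mathcal A\cong\mathcal C(v)$.

### 5.6. The presentation of $\mathrm{KL}(v)$

An irreducible simply laced system is generated by its roots that are nonorthogonal to any one given root $\beta$. Indeed, if $\delta\perp\beta$ is nonorthogonal to such a root $\gamma$, then $\delta=\pm(\gamma-s_\delta\gamma)$ lies in the subsystem they generate. Any remaining roots would be orthogonal to that subsystem, contradicting irreducibility.

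Together with (5), this gives in $\mathcal E$
$$z_R=\Big(\prod_iP_{\beta_i}\Big)\sum_\Psi1_\Psi,$$
where $\Psi$ runs over the subsystems having every $R_i$ as a component. If $R$ is inadmissible, then so is every such $\Psi$, by remark (ii) of Section 3. Hence $z_R=0$ in $\mathrm{KL}(v)$.

By Theorem B, the simple modules of $\mathcal C$ that do not factor through $\mathrm{KL}(v)$ are the $M(R,\tau)$ for which $R$ is inadmissible and the constituents of $\tau|_{W_R}$ have support $R$. For such a module, $1_RM(R,\tau)$ is a sum of simple modules of $H_R=\bigotimes_iH_{R_i}$ in which no tensor factor is the sign module.

By Lemma 1(b), $P_{\beta_i}1_R$ lies in the $i$-th tensor factor. It is nonzero on every simple $H_{R_i}$-module other than the sign module. So $z_R$ acts nontrivially on $M(R,\tau)$. Since $\mathcal C$ is semisimple, the chosen elements $z_R$ generate the kernel of $\mathcal C\to\mathrm{KL}(v)$.

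The last sentence of Theorem A was proved in Section 4. ∎

**Remark.** Relation (R3) cannot be omitted. In type $A_3$, relations (R1) and (R2) define the specialization $(a,b,c)=(-1,1,u)$ of Marin's maximal cubic quotient on four strands. That algebra is free of rank $264$ [Ma3], whereas $\dim\mathcal C(v)=217$.

## References

[BdS] A. Borel, J. de Siebenthal, *Les sous-groupes fermés de rang maximum des groupes de Lie clos*, Comment. Math. Helv. 23 (1949).

[De] P. Deligne, *Les immeubles des groupes de tresses généralisés*, Invent. Math. 17 (1972).

[GHM] T. Gobet, A. Henderson, I. Marin, *Braid groups of normalizers of reflection subgroups*, arXiv:2002.05468.

[GP] M. Geck, G. Pfeiffer, *Characters of Finite Coxeter Groups and Iwahori–Hecke Algebras*, Oxford University Press, 2000.

[JK] J. Juyumaya, S. S. Kannan, *Braid relations in the Yokonuma–Hecke algebra*, J. Algebra 239 (2001).

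[KL] D. Kazhdan, G. Laumon, *Gluing of perverse sheaves and discrete series representations*, J. Geom. Phys. 5 (1988).

[La] G. Laumon, *Transformation de Fourier, constantes d'équations fonctionnelles et conjecture de Weil*, Publ. Math. IHÉS 65 (1987).

[Lu] G. Lusztig, *On a theorem of Benson and Curtis*, J. Algebra 71 (1981).

[Ma1] I. Marin, *Artin groups and Yokonuma–Hecke algebras*, arXiv:1601.03191.

[Ma2] I. Marin, *Lattice extensions of Hecke algebras*, arXiv:1702.01244.

[Ma3] I. Marin, *A maximal cubic quotient of the braid algebra*, arXiv:1811.04964.

[MF] C. Morton-Ferguson, *Symplectic Fourier–Deligne transforms on G/U and the algebra of braids and ties*, arXiv:2304.01998.

[P] A. Polishchuk, *Gluing of perverse sheaves on the basic affine space*, with an appendix by R. Bezrukavnikov and A. Polishchuk, arXiv:math/9811155.
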